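\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ba}{\bar a}

\title[Alternating sign matrices and log-concavity]{Alternating sign matrices with $k$ negative entries: Cauchy-type sums, Chern numbers and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n$, the number of $n\times n$ alternating sign matrices with exactly $k$ entries $-1$ is log-concave in $k$. We prove the same for matrices with vertical symmetry, with vertical and horizontal symmetry, with quarter-turn symmetry, and, in even order, with half-turn symmetry. The generating polynomials have nonreal zeros in general, and the proof uses algebraic geometry. First we write each of them as a product of determinants from a single family. These are Cauchy-type sums over pairs of plane partitions of the same shape. Then we express each determinant through Chern classes of globally generated vector bundles, so that the inequalities become consequences of Hodge theory. The method also gives log-concavity for the special parts of descending plane partitions and for the three arrow statistics in the generating function of Fischer and H\"ongesberg.
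\end{abstract}

\maketitle

\section{Introduction}

A square integer matrix is an \emph{alternating sign matrix} (ASM) if all partial sums along its rows and columns lie in $\{0,1\}$ and all full sums equal $1$. Here is one with two negative entries:
\[
\begin{pmatrix} 0&1&0&0\\ 1&-1&1&0\\ 0&1&-1&1\\ 0&0&1&0\end{pmatrix}.
\]
The number of $-1$s measures how far an ASM is from a permutation matrix. Its generating function $A(n;x)$ on $n\times n$ ASMs, the \emph{$x$-enumeration}, goes back to Mills, Robbins and Rumsey \cite{MRR83}. It is the partition function of square ice with domain wall boundary, and it has product formulas at $x=1,2,3$, see \cite{Kup02}. It also counts descending plane partitions by their special parts \cite{BDZ12}. Much less is known about its coefficients. To our knowledge, even their unimodality has been open. The usual approach through real zeros is not available, because the cubic factor in
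\[
A(5;x)=120+200x+94x^2+14x^3+x^4=(2+x)(60+70x+12x^2+x^3)
\]
is strictly increasing on the real line.

We show that the coefficients are log-concave for all $n$, and that this persists in four further symmetry classes. The proof uses the relation between ASMs and plane partitions to move the question to a setting where it becomes geometric.

Our starting point is the work of Fischer and H\"ongesberg \cite{FH22}. They expand a generating function of vertically symmetric ASMs with $n+3$ parameters as a Cauchy-type sum over pairs of plane partitions. One member of each pair encodes a totally symmetric self-complementary plane partition (TSSCPP), and these are counted by minors of the coefficient matrix of the polynomials $t^j(t+w)^j$. Each of these polynomials divides the next, and this is the property we exploit. Their expansion is positive in $w=x-2$, so it has signs at $x=1$. We need expansions that are positive in $x$.

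The argument has two steps. We begin with the determinant and Pfaffian formulas of Kuperberg \cite{Kup02} and of Razumov and Stroganov \cite{RS06}, and split their kernels into even and odd parts. After a change of variable, every resulting block pairs two chains of polynomials of the kind just described. In the second step we show that any such determinant is an integral of Chern classes over a tower of projective bundles. One chain determines the tower, and both chains contribute globally generated bundles. The theory of Lorentzian polynomials \cite{BH20} then supplies the inequalities.

Several ingredients are due to others. Splitting by parity underlies the factorizations in \cite{MRR87,Kup02}. The towers are those of Kempf and Laksov \cite{KL74}, and we integrate over them by coefficient extraction as in \cite{DP17}. Log-concavity for characteristic numbers of nef bundles was developed by Ross and Toma \cite{RT21}. Geometric proofs of log-concavity for Schur and skew Schur polynomials are given in \cite{HMMS22,ND26}, see also \cite{Zha26}. We know of no earlier application of these methods to ASMs. The bibliography of \cite{LS24} lists a paper in preparation by Fischer, Konvalinka, Sagan and Weigandt on log-concavity and ASMs, which we have not seen.

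\section{Main results}

We call a sequence $(a_k)$ \emph{log-concave} if it is nonnegative, has no zero between two positive terms, and satisfies $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. Such a sequence is unimodal. A Laurent polynomial is log-concave if its coefficient sequence is. It is well known that products of log-concave polynomials are log-concave.

For a matrix in a given symmetry class, let $\nu$ be the number of orbits of its $-1$s under the symmetry group of the class. We write $A_{\rm V}(n;x)$, $A_{\rm VH}(n;x)$, $A_{\rm HT}(n;x)$ and $A_{\rm QT}(n;x)$ for the sum of $x^\nu$ over the $n\times n$ ASMs with vertical, vertical and horizontal, half-turn and quarter-turn symmetry, respectively. The first two of these classes are empty in even order, and the last is empty in order $4m+2$.

\begin{theorem}\label{main}
For all $n\ge1$, the polynomials
\[
A(n;x),\quad A_{\rm V}(n;x),\quad A_{\rm VH}(n;x),\quad A_{\rm QT}(n;x),\quad A_{\rm HT}(2n;x)
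\]
are log-concave. In particular, the number of $n\times n$ ASMs with exactly $k$ entries $-1$ is log-concave and unimodal in $k$.
\end{theorem}

The theorem fails if inversions are weighted. Give an ASM $(a_{i,j})$ the additional weight $y^{\inv}$, where $\inv=\sum_{i<k,\,l\le j}a_{i,j}a_{k,l}$. For $n=4$ the generating function becomes
\[
(1+y)(1+y+y^2)(1+y+y^2+y^3)+2y(1+y)^3x+(y+y^3)x^2,
\]
which is not log-concave in $x$ for small $y>0$.

Theorem~\ref{main} follows from the next two results. For a polynomial $f=\sum f_kt^k$ and a power series $f'=\sum f'_kt^k$, put
\[
\langle f,f'\rangle=\sum_kf_kf'_k,\qquad \langle f,f'\rangle_x=\sum_kf_kf'_k\,x^{-k}.
\]
Let $\varphi=t(1+t)$. For polynomials $g,h$ in $t$, define $G_0(g,h)=1$ and
\[
G_n(g,h)=\det_{0\le i,j<n}\left(\langle g\varphi^i,h\varphi^j\rangle_x\right).
\]
We write $\sim$ for equality up to a positive constant and an integer power of $x$.

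\begin{theorem}\label{gram}
For $n\ge1$, we have
\begin{align*}
A(n;x)&\sim G_{\lfloor n/2\rfloor}(1,1+t)\;G_{\lceil n/2\rceil-1}\big(1+2t,(1+t)(1+2t)\big),\\
A_{\rm HT}(2n;x)&\sim A(n;x)\;G_{\lceil n/2\rceil}(1,1)\;G_{\lfloor n/2\rfloor}(1+2t,1+2t),\\
A_{\rm V}(2n+1;x)&\sim G_n(1,1+t),\\
A_{\rm VH}(4n+1;x)&\sim G_n(1,1+t)\;G_n(1,1),\\
A_{\rm VH}(4n+3;x)&\sim G_n(1,1+t)\;G_n(1+t,1+t),\\
A_{\rm QT}(4n;x)&\sim G_n(1,1+2t)\;G_n(t,1+2t),\\
A_{\rm QT}(4n+1;x)&\sim G_n(1,1+2t)\;G_n(1+t,1+2t),\\
A_{\rm QT}(4n-1;x)&\sim G_n(1,1+2t)\;G_{n-1}(1+t,1+2t).
\end{align*}
\end{theorem}

For example,
\begin{align*}
G_3(1,1+t)&\sim 6+13x+6x^2+x^3,& G_3(1,1+2t)&\sim 15+25x+8x^2+x^3,\\
G_3(t,1+2t)&\sim 8+52x+60x^2+20x^3,& G_2(1+t,1+2t)&\sim 4+14x+6x^2+x^3.
\end{align*}
These are the polynomials $T_3(x,1)$, $w_6$, $v_3$ and $w_5$ in Robbins's tables \cite{Rob00}. Up to normalization, the first five lines of Theorem~\ref{gram} are factorizations that he conjectured there. They are largely known, see \cite{MRR87,Kup02,BDZ12}, and we claim no novelty for them. We have not found the determinants in the last three lines in the literature. Our derivation treats all eight cases together.

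The determinants are Cauchy-type sums without signs. By the Cauchy--Binet formula,
\[
G_n(g,h)=\sum_\lambda f^g_\lambda f^h_\lambda\,x^{-|\lambda|-\binom n2},\qquad
f^g_\lambda=\det_{0\le i,j<n}\left([t^{\lambda_{n-j}+j}]\,g\varphi^i\right),
\]
where $\lambda$ runs over partitions with at most $n$ parts. Suppose that $g=\prod_{l=1}^e(1+\beta_lt)$, and put $\beta_l=1$ for $l>e$. By the Lindstr\"om--Gessel--Viennot lemma, $f^g_\lambda$ counts row-strict plane partitions of shape $\lambda$ with $n$ possibly empty rows, in which the entries of the $i$-th row from the bottom are at most $i-1+e$. An entry $l$ has weight $\beta_l$. For $g=1+t$, these are the plane partitions that encode TSSCPPs in \cite{FH22}. Thus $A_{\rm V}(2n+1;x)$ is, up to normalization, a sum over pairs of TSSCPPs of two consecutive sizes and the same shape.

The second result holds for all minors of any two chains with nonpositive zeros.

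\begin{theorem}\label{minor}
Let $\gamma_1,\gamma_2,\ldots$ and $\delta_1,\delta_2,\ldots$ be nonnegative reals, and put
\[
D_k(t)=\prod_{l=1}^k(t+\gamma_l),\qquad D'_m(t)=\prod_{l=1}^m(t+\delta_l).
\]
For all integers $0\le k_1<\dots<k_n$ and $0\le m_1<\dots<m_n$, the polynomial
\[
\det_{1\le i,j\le n}\left(\langle D_{k_i}(t),D'_{m_j}(zt)\rangle\right)
\]
in $z$ is log-concave.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $g$ is a positive multiple of $\prod_{l=1}^e(t+\gamma_l)$ with all $\gamma_l\ge0$. Continue the sequence $\gamma$ by $0,1,0,1,\ldots$. Then $g\varphi^i$ is a positive multiple of $D_{e+2i}$. If $h$ is of the same kind, Theorem~\ref{minor} with $z=1/x$ shows that $G_n(g,h)$ is log-concave. This applies to every factor in Theorem~\ref{gram}. In the orders not covered by that theorem, the class has at most one element.
\end{proof}

The next consequence concerns plane partitions. For an integer $\mu\ge0$, let $\mathcal Z_n(\mu)$ be the set of column-strict shifted plane partitions $(a_{i,j})$ with rows of length at most $n$, in which the first entry of each row exceeds the length of that row by $2\mu$. A part is \emph{special} if $\mu<a_{i,j}\le j-i+\mu$. The cases $\mu=0$ and $\mu=1$ correspond to cyclically symmetric and to descending plane partitions.

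\begin{cor}
The number of elements of $\mathcal Z_n(\mu)$ with exactly $k$ special parts is log-concave in $k$. So is the number of alternating sign triangles of order $n$ with exactly $k$ entries $-1$.
\end{cor}

\begin{proof}
By \cite{MRR87}, see \cite[Theorem 2.1]{Rob00}, the first generating function is $T_mR_m$ for $n=2m$ and $2T_{m+1}R_m$ for $n=2m+1$. In our notation, the determinants defined there are
\[
T_m\sim G_m\big((1+t)^\mu,1\big),\qquad R_m\sim G_m\big((1+t)^\mu(1+2t),1+2t\big).
\]
The number of $-1$s has the same distribution on alternating sign triangles of order $n$ as on $n\times n$ ASMs \cite{ABF20}.
\end{proof}

Finally, we return to \cite{FH22}. An \emph{arrowed monotone triangle} is a monotone triangle in which each entry carries a right arrow, a left arrow or a double arrow, subject to the local rules given there. The three decorations have weights $u$, $v$ and $w$, and the weight of the triangle also includes a Laurent monomial in $X_1,\ldots,X_n$.

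\begin{theorem}\label{amt}
Consider the generating function of arrowed monotone triangles with bottom row $0,2,\ldots,2n-2$. Assign positive values to $X_1,\ldots,X_n$ and to any two of $u,v,w$. The resulting polynomial in the third variable is log-concave.
\end{theorem}

\begin{remark}
Theorem~\ref{main} does not cover half-turn symmetric ASMs of odd order or the three classes with a diagonal symmetry. Our proofs are not bijective, and we do not settle the bijective problems raised in \cite{FH22}. It would be interesting to find an injection that proves Theorem~\ref{main}. By the example following the theorem, it cannot preserve the total number of inversions.
\end{remark}

\subsection*{Outline of the paper}
In Section~\ref{sec:gf}, we recall the formulas for the partition functions and take their homogeneous limits. In Section~\ref{sec:gram}, we evaluate these limits and prove Theorem~\ref{gram}. Section~\ref{sec:chern} contains the geometry and the proof of Theorem~\ref{minor}, and it is independent of the two preceding sections. Theorem~\ref{amt} is proved in Section~\ref{sec:amt}.

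\section{The generating functions of the symmetry classes}\label{sec:gf}

Let $a$ be an indeterminate, and put $\ba=1/a$, $\sigma(y)=y-1/y$ and $x=(a+\ba)^2$. For a function $f$ of $p$, we write $\bar f(p)=f(-p)$. Define
\[
L(p)=\sigma(ae^{-p}),\qquad M=\frac1{L\bar L},\qquad B=\frac1L,\qquad C(p)=\frac{ae^{-p}+\ba e^p}{L(p)}.
\]
Direct calculation gives
\begin{equation}\label{partial}
C+\bar C=2\sigma(a^2)M,\qquad C-\bar C=2\sigma(e^{2p})M,\qquad B-\bar B=(a+\ba)\sigma(e^p)M.
\end{equation}

We use the square ice models of \cite{Kup02,RS06}, with spectral parameters $e^{p_i}$ and $e^{-q_j}$. For a power series $K(p,q)$, put
\begin{gather*}
\mathcal D_n[K]=\frac{\det_{1\le i,j\le n}K(p_i,q_j)}{\prod_{i<j}\sigma(e^{p_j-p_i})\sigma(e^{q_j-q_i})},\qquad
\mathcal D'_n[K]=\frac{\mathcal D_n[K]}{\prod_{i\le j}\sigma(e^{p_i+p_j})\sigma(e^{q_i+q_j})},\\
\mathcal P_m[K]=\frac{\Pf_{1\le i,j\le m}K(p_i,p_j)}{\prod_{i<j}\sigma(e^{p_j-p_i})}.
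\end{gather*}
We apply $\mathcal D'_n$ only to series that are odd in each variable, and $\mathcal P_m$ only to antisymmetric series. If $m$ is odd, the matrix in $\mathcal P_m$ is bordered by a last column of $1$s and a last row of $-1$s, with $0$ in the corner. Let
\begin{align*}
K_{\rm U}&=M(p+q)-M(p-q),\qquad\qquad K_r=\sigma(e^{r(q-p)})\,M(q-p)\quad(r=1,2),\\
K_{b,c}&=\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,\sigma(ce^{-\epsilon p})\,\sigma(be^{-\epsilon'q})\,B(\epsilon p+\epsilon'q).
\end{align*}

\begin{theorem}[Izergin--Korepin, Tsuchiya, Kuperberg, Razumov--Stroganov]\label{ice}
Let the U-turn parameters $b,c$ lie in $\{a,\ba\}$. Up to sign and a product of factors $\sigma(ay)$ and $\sigma(a^2y)$, where each $y$ is a Laurent monomial in the spectral parameters, the partition functions are as follows.
\[
\begin{array}{ll}
\text{domain wall boundary, order $n$:}&\mathcal D_n[M(p+q)],\\[2pt]
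\text{half-turn boundary, order $2n$:}&\mathcal D_n[M(p+q)]\;\mathcal D_n[(B+\bar B)(p+q)],\\[2pt]
\text{one side with $n$ U-turns:}&\mathcal D'_n[K_{\rm U}],\\[2pt]
\text{two sides with $n$ U-turns each:}&\mathcal D'_n[K_{\rm U}]\;\mathcal D'_n[K_{b,c}],\\[2pt]
\text{quarter-turn boundary, order $4n$:}&\mathcal P_{2n}[K_1]\;\mathcal P_{2n}[K_2],\\[2pt]
\text{quarter-turn boundary, order $4n\pm1$:}&\mathcal P_{2n}[K_1]\;\mathcal P_{2n\pm1}[K_2].
\end{array}
\]
\end{theorem}

The first five lines are in \cite[Theorem 10]{Kup02}, and the last is in \cite[Section 4]{RS06}. In \cite{RS06}, the second factor is defined as the leading coefficient, in the last spectral parameter, of the corresponding Pfaffian of the next even size. This gives our bordered Pfaffian because $K_2(p,q)\to-1$ as $e^q\to\infty$.

Let $\mathcal U$ be the multiplicative group generated by the nonzero complex numbers, $a$, $a-\ba$ and $a+\ba$. We write $\doteq$ for equality up to a factor in $\mathcal U$. Now set all $p_i$ and $q_j$ to $0$. The factors omitted in Theorem~\ref{ice} then lie in $\mathcal U$. A vertex has weight $\sigma(a^2)=(a+\ba)\sigma(a)$ if it represents a nonzero entry, and weight $\sigma(a)$ otherwise. In each model the boundary fixes the number of $1$s minus the number of $-1$s. Hence a state has weight $x^\nu$ times a fixed element of $\mathcal U$, and the partition function is $\doteq$ the $x$-enumeration.

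For the U-turn models we have to select the right states. The two orientations of a U-turn have weights $\sigma(ba)$ and $\sigma(b\ba)$, with $c$ in place of $b$ on the second side. So each choice of $b,c\in\{a,\ba\}$ prescribes all orientations. With one side of U-turns, we obtain the vertically symmetric ASMs of order $2n+1$. With two sides, we obtain the upper left quadrants of the vertically and horizontally symmetric ASMs. Indeed, in order $4n+1$ the $2n\times2n$ quadrant has row and column sums $0,1,\ldots,0,1$. In order $4n+3$, after its vanishing first row and column are removed, it has sums $1,0,\ldots,1,0$. These two cases correspond to two choices of $(b,c)$ that do not depend on $n$ and that differ in both coordinates.

It remains to specialize the determinants and Pfaffians. For $K=\sum K_{i,j}p^iq^j$ and $\epsilon,\epsilon'\in\{0,1\}$, put
\[
[K]^{\epsilon\epsilon'}_n=\det_{0\le i,j<n}\left(K_{2i+\epsilon,2j+\epsilon'}\right),\qquad
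[K]^*_n=\det_{0\le i,j<n}\left(K_{2i+2,2j+1}\right).
\]

\begin{lemma}\label{limit}
At $p_i=q_j=0$, the following hold up to nonzero numerical factors.
\begin{enumerate}
\item If $K(-p,-q)=K(p,q)$, then $\mathcal D_n[K]=[K]^{00}_{\lceil n/2\rceil}[K]^{11}_{\lfloor n/2\rfloor}$.
\item If $K$ is odd in each variable, then $\mathcal D'_n[K]=[K]^{11}_n$.
\item If $K$ is antisymmetric and $K(-p,-q)=-K(p,q)$, then $\mathcal P_{2n}[K]=[K]^{10}_n$ and $\mathcal P_{2n+1}[K]=[K]^*_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the numerators by the Cauchy--Binet formula or its Pfaffian analogue, the minor summation formula. Only the terms of lowest degree survive. In (1), we obtain $\det_{0\le i,j<n}(K_{i,j})$, whose entries vanish for odd $i+j$. In (2), the same argument applies to $K/(pq)$ as a series in $p^2$ and $q^2$.

In (3), we obtain $\Pf_{0\le i,j<2n}(K_{i,j})$ in the even case. In the odd case, the border turns into the coefficient vector $(1,0,\ldots,0)$ of the constant function $1$, which leaves $\Pf_{1\le i,j\le2n}(K_{i,j})$. The entries vanish for even $i+j$, so each Pfaffian is, up to sign, the determinant of an off-diagonal block.
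\end{proof}

\section{Proof of Theorem~\ref{gram}}\label{sec:gram}

We change to the coordinate
\[
\xi(p)=\frac{(a+\ba)\,\sigma(e^p)}{L(p)},\qquad\text{for which}\qquad 1+\xi=\frac{\bar L}{L},\qquad \zeta\coloneqq\xi+\bar\xi=-\xi\bar\xi.
\]
Its purpose is to produce powers of $\varphi$. With
\[
E_p=\frac1{1-t\xi(p)},\qquad \Phi_p=\sum_{i\ge0}\zeta(p)^i\varphi^i,
\]
we have $E_pE_{-p}=\Phi_p$, since $(1-t\xi)(1-t\bar\xi)=1-\zeta\varphi$. Bringing both terms to this common denominator gives the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\omega&\omega E_p+\bar\omega E_{-p}&\omega E_p-\bar\omega E_{-p}\\\hline
1/L&(L+\bar L)M\cdot\Phi_p&(\bar L-L)M\cdot(1+2t)\Phi_p\\
1&(2-t\zeta)\Phi_p&(\xi-\bar\xi)\cdot t\Phi_p\\
1+\xi&&(\xi-\bar\xi)\cdot(1+t)\Phi_p\\
1+1/\xi&(1+2t)\Phi_p&(\xi-\bar\xi)\cdot\zeta^{-1}\Phi_p
\end{array}
\end{equation}
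We also note that
\begin{equation}\label{exc}
(2-t\zeta)\Phi_p=2+\sum_{i\ge1}\zeta^i\,t(1+2t)\varphi^{i-1}.
\end{equation}

The addition formula $\sigma(a)L(p+q)=L(p)L(q)-\sigma(e^p)\sigma(e^q)$ and the identity $\langle E_p,E_q\rangle_x=(1-\xi(p)\xi(q)/x)^{-1}$ imply
\begin{equation}\label{Bpair}
B(p+q)=\sigma(a)\left\langle \frac{E_p}{L(p)},\frac{E_q}{L(q)}\right\rangle_x.
\end{equation}
Moreover, $C(p+q)+\coth q=2L(p)B(p+q)/\sigma(e^q)$. Therefore
\begin{equation}\label{Cpair}
C(p+q)=-\coth q+2\sigma(a^2)M(q)\left\langle E_p,\Big(1+\frac1{\xi(q)}\Big)E_q\right\rangle_x .
\end{equation}
In the next lemma, $B$ and $C$ stand for the series $B(p+q)$ and $C(p+q)$.

\begin{lemma}\label{blocks}
For $n\ge1$, we have
\begin{align*}
[B]^{00}_n&\doteq G_n(1,1),&[C]^{00}_n&\doteq G_{n-1}\big(1+2t,(1+t)(1+2t)\big),\\
[B]^{10}_n&\doteq G_n(1,1+2t),&[C]^{10}_n&\doteq G_n(t,1+2t),\\
[B]^{11}_n&\doteq G_n(1+2t,1+2t),&[C]^{11}_n&\doteq G_n(1,1+t),\\
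[K_{b,c}]^{11}_n&\doteq G_n(g_c,g_b),&[C]^*_n&\doteq G_n(1+t,1+2t),
\end{align*}
where $g_a=t$ and $g_{\ba}=1+t$.
\end{lemma}

\begin{proof}
Call an even power series a \emph{unit} if its constant term lies in $\mathcal U$. Suppose that the part of $K$ with parity $\epsilon$ in $p$ and $\epsilon'$ in $q$ has the form
\[
p^\epsilon q^{\epsilon'}U(p)U'(q)\sum_{i,j\ge0}H_{i,j}\,\zeta(p)^i\zeta(q)^j
\]
with units $U,U'$. Since $\zeta/p^2$ is a unit, the passage from $p^{2i}$ to $U\zeta^i$ is triangular with diagonal entries in $\mathcal U$. It follows that
\begin{equation}\label{tri}
[K]^{\epsilon\epsilon'}_n\doteq\det_{0\le i,j<n}(H_{i,j}).
\end{equation}
The series $M$, $L+\bar L$, $(\bar L-L)/p$ and $(\xi-\bar\xi)/p$ are units. We shall also use $\langle tf,tf'\rangle_x=x^{-1}\langle f,f'\rangle_x$, where $x\in\mathcal U$.

The three formulas for $B$ follow from \eqref{Bpair} and the first row of \eqref{table}. Next, $\sigma(ce^{-p})/L(p)$ equals $1$ for $c=a$ and $-(1+\xi)$ for $c=\ba$. So \eqref{Bpair} and the second and third rows of \eqref{table} give the formula for $K_{b,c}$.

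For $C$, we use \eqref{Cpair}, with the second row of \eqref{table} in $p$ and the fourth row in $q$. The term $-\coth q$ is odd in $q$ and independent of $p$, so it affects none of the four determinants.

For $[C]^{10}_n$, we obtain $H_{i,j}=\langle t\varphi^i,(1+2t)\varphi^j\rangle_x$, as required.

For $[C]^{11}_n$, we pair $t\Phi_p$ with $\zeta(q)^{-1}\Phi_q$. The term $\zeta(q)^{-1}\varphi^0$ contributes nothing, and
\[
H_{i,j}=\langle t\varphi^i,\varphi^{j+1}\rangle_x=x^{-1}\langle\varphi^i,(1+t)\varphi^j\rangle_x.
\]

For $[C]^{00}_n$, equation \eqref{exc} gives $H_{0,0}=2$ and $H_{0,j}=0$ for $j>0$. For $i,j\ge1$, it gives
\[
H_{i,j}=x^{-1}\langle(1+2t)\varphi^{i-1},(1+t)(1+2t)\varphi^{j-1}\rangle_x.
\]

Finally, $[C]^*_n$ is unchanged if we discard the terms independent of $p$, among them the contribution of the constant $2$ in \eqref{exc}. Dividing the remaining part that is even in $p$ and odd in $q$ by $p^2$, we can apply \eqref{tri} with
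\[
H_{i,j}=\langle t(1+2t)\varphi^i,\varphi^{j+1}\rangle_x=x^{-1}\langle(1+2t)\varphi^i,(1+t)\varphi^j\rangle_x.\qedhere
\]
\end{proof}

We now combine Theorem~\ref{ice}, Lemma~\ref{limit} and \eqref{partial}. This gives
\begin{align*}
A(n;x)&\doteq[C]^{00}_{\lceil n/2\rceil}[C]^{11}_{\lfloor n/2\rfloor},&
A_{\rm HT}(2n;x)&\doteq A(n;x)\,[B]^{00}_{\lceil n/2\rceil}[B]^{11}_{\lfloor n/2\rfloor},\\
A_{\rm V}(2n+1;x)&\doteq[C]^{11}_n,&
A_{\rm QT}(4n;x)&\doteq[B]^{10}_n[C]^{10}_n,\\
A_{\rm QT}(4n+1;x)&\doteq[B]^{10}_n[C]^*_n,&
A_{\rm QT}(4n-1;x)&\doteq[B]^{10}_n[C]^*_{n-1}.
\end{align*}
In the same way, $A_{\rm VH}(4n+1;x)$ and $A_{\rm VH}(4n+3;x)$ are $\doteq[C]^{11}_n[K_{b,c}]^{11}_n$ for their respective choices of $(b,c)$.

To identify these choices, take $n=1$. In order $7$, the two reduced quadrants are $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$, so $A_{\rm VH}(7;x)\sim1+x$. On the other hand, $G_1(1,1+t)=1$, and $G_1(g_c,g_b)$ is a monomial unless $b=c=\ba$. Hence order $4n+3$ corresponds to $b=c=\ba$, and order $4n+1$ to $b=c=a$. Since $G_n(t,t)\doteq G_n(1,1)$, Lemma~\ref{blocks} yields all eight formulas of Theorem~\ref{gram} with $\doteq$ in place of $\sim$.

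In each formula, the quotient of the two sides is therefore $\kappa\,a^i(a-\ba)^j(a+\ba)^k$ for some constant $\kappa\neq0$. Both sides are nonzero Laurent polynomials in $x$ with nonnegative coefficients. For the right-hand side, nonnegativity is part of Theorem~\ref{minor}. Neither side vanishes at $x=4$, that is, at $a=1$, so $j=0$. Invariance under $a\mapsto\ba$ now forces $i=0$, and invariance under $a\mapsto-a$ forces $k$ to be even. The quotient is $\kappa x^{k/2}$, and $\kappa>0$. This completes the proof of Theorem~\ref{gram}.

\section{Proof of Theorem~\ref{minor}}\label{sec:chern}

We work over $\mathbb C$. The \emph{normalization} of a polynomial $\sum f_\alpha y^\alpha$ is $\sum f_\alpha y^\alpha/\alpha!$. A homogeneous polynomial is \emph{denormalized Lorentzian} if its normalization is Lorentzian in the sense of Br\"and\'en and Huh. We need only the following results of \cite{BH20}.
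\begin{enumerate}
\item[(L1)] If $H_1,\ldots,H_s$ are nef divisors on an irreducible projective variety $W$, then $\int_W(y_1H_1+\dots+y_sH_s)^{\dim W}$ is Lorentzian (Theorem 4.6).
\item[(L2)] Products of denormalized Lorentzian polynomials are denormalized Lorentzian (Corollary 3.8).
\item[(L3)] Taking a partial derivative and setting a variable to zero preserve the Lorentzian property (Theorem 2.10 and Corollary 2.11). Hence taking the coefficient of $y_i^k$ preserves the denormalized Lorentzian property.
\item[(L4)] A homogeneous polynomial in two variables is denormalized Lorentzian if and only if its coefficient sequence is log-concave (Example 2.26).
\end{enumerate}
For a vector bundle $\mathcal E$, we write $c_y(\mathcal E)=\sum_jc_j(\mathcal E)y^j$ when $y$ is a real parameter, and $c(\mathcal E)$ for the total Chern class. Let $\mathbb P(\mathcal E)$ be the bundle of lines in $\mathcal E$. We recall from \cite[Chapter 3]{Ful98} that the push-forward of $c_1(\mathcal O(1))^k$ from $\mathbb P(\mathcal E)$ to the base is the component of $c(\mathcal E)^{-1}$ of degree $k-\operatorname{rank}\mathcal E+1$.

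The first lemma is essentially known, see \cite{RT21} and \cite[Theorem 3.1]{ND26}. We prove it in the form that we need.

\begin{lemma}\label{hodge}
Let $Y$ be a smooth irreducible projective variety of dimension $d$, and let $\mathcal E_1,\ldots,\mathcal E_s$ be globally generated vector bundles on $Y$. For each $i$, let $(e_{i,j})_{j\ge0}$ be a log-concave sequence. Then, for every $I\subseteq\{1,\ldots,s\}$, the polynomial
\[
\sum_{j_1+\dots+j_s=d}z^{\sum_{i\in I}j_i}\int_Y\prod_{i=1}^se_{i,j_i}\,c_{j_i}(\mathcal E_i)
\]
is log-concave.
\end{lemma}

\begin{proof}
Write $\mathcal E_i$ as a quotient of a trivial bundle, with kernel $\mathcal K_i$ of rank $\rho_i\ge1$. Let $W$ be the fibre product of the $\mathbb P(\mathcal K_i)$ over $Y$. It is irreducible and projective. The class $H_i=c_1(\mathcal O_{\mathbb P(\mathcal K_i)}(1))$ is pulled back from a projective space, so it is nef. Since $c(\mathcal K_i)^{-1}=c(\mathcal E_i)$, the volume polynomial in (L1) is a positive multiple of the normalization of
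\[
f=\prod_{i=1}^sy_i^{\rho_i-1}\sum_{j_1+\dots+j_s=d}y_1^{j_1}\cdots y_s^{j_s}\int_Y\prod_{i=1}^sc_{j_i}(\mathcal E_i).
\]
Thus $f$ is denormalized Lorentzian. Put $z_i=z$ for $i\in I$ and $z_i=z'$ otherwise. By (L2) and (L4), the polynomial
\[
f\cdot\prod_{i=1}^s\ \sum_{j=0}^de_{i,j}\,y_i^{d-j}z_i^j
\]
is denormalized Lorentzian as well. Its coefficient of $\prod_iy_i^{\rho_i-1+d}$ is the homogenization of the polynomial in the lemma. The assertion follows from (L3) and (L4).
\end{proof}

Next we construct the variety. Fix $0\le k_1<\dots<k_n$, and put $N=k_n+1$ and $r=N-n$. Let $h_1>\dots>h_r$ be the elements of $\{0,\ldots,N-1\}\setminus\{k_1,\ldots,k_n\}$. Put $h_l=0$ for $r<l\le N$, and $d_l=N-h_l$ for $1\le l\le N$. Then $d_1\le\dots\le d_N$ and $d_l\ge l$. In $V=\mathbb C^N$, define
\[
Y=\{0=S_0\subset S_1\subset\dots\subset S_N=V\ :\ \dim S_l=l,\ S_l\subseteq\mathbb C^{d_l}\}.
\]
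Given $S_{l-1}$, the space $S_l$ is an arbitrary point of $\mathbb P(\mathbb C^{d_l}/S_{l-1})$. Hence $Y$ is a tower of projective bundles, and it is smooth, irreducible and projective. The bundles $V/S_l$ and $S_l^*$ on $Y$ are globally generated. Put
\[
\tau_l=c_1\big((S_l/S_{l-1})^*\big),\qquad t_j=-\tau_{r+j}\quad(1\le j\le n).
\]
The Chern roots of $V/S_{r+b}$ are $t_{b+1},\ldots,t_n$. For $1\le i\le N$, let $a_i$ be the number of $l\le r$ with $h_l\ge i-1$.

\begin{lemma}\label{chern}
For all power series $F_1,\ldots,F_n$ in $t$, we have
\[
\det_{1\le i,j\le n}\left(\langle D_{k_i},F_j\rangle\right)=\pm\int_Y\prod_{i=1}^Nc_{\gamma_i}(V/S_{a_i})\prod_{j=1}^nF_j(t_j),
\]
where the sign depends only on $k_1,\ldots,k_n$.
\end{lemma}

\begin{proof}
Consider the $l$-th step of the tower. The push-forward of $\tau_l^k$ is the component of degree $k-d_l+l$ of $c(S_{l-1})=\prod_{i<l}(1-\tau_i)$. This equals $[\tau^{d_l-1}]\,\tau^k\prod_{i<l}(\tau-\tau_i)$. Iterating, we obtain for arbitrary power series $P_1,\ldots,P_N$ that
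\begin{equation}\label{gysin}
\begin{split}
\int_Y\prod_{l=1}^NP_l(\tau_l)&=[\tau_1^{d_1-1}\cdots\tau_N^{d_N-1}]\prod_{l=1}^NP_l(\tau_l)\prod_{i<l}(\tau_l-\tau_i)\\
&=\pm\det_{\substack{1\le l\le N\\0\le m<N}}\left([\tau^m]\,\tau^{h_l}P_l(\tau)\right).
\end{split}
\end{equation}
In the second step, we used the Vandermonde determinant and reversed the order of the columns. We choose
\[
P_l(\tau)=\prod_{i=1}^{h_l+1}\frac1{1-\gamma_i\tau}\quad(1\le l\le r),\qquad P_{r+j}(\tau)=F_j(-\tau)\quad(1\le j\le n).
\]
The sequence $h_1,\ldots,h_r$ decreases, so $\gamma_i$ occurs in $P_l$ precisely for $l\le a_i$. Since $\prod_{l\le a_i}(1-\gamma_i\tau_l)^{-1}=c_{\gamma_i}(V/S_{a_i})$, the left-hand side of \eqref{gysin} is the integral in the lemma.

Now multiply the matrix in \eqref{gysin} from the right by the unitriangular matrix whose $k$-th column, for $0\le k<N$, lists the coefficients of
\[
\widetilde D_k(\tau)=\prod_{i=1}^k(\tau-\gamma_i)=(-1)^kD_k(-\tau).
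\]
For $l\le r$, the new entry in position $(l,k)$ is the coefficient of $\tau^{-1}$ in the expansion of $\widetilde D_k/\widetilde D_{h_l+1}$ at infinity. For $k>h_l$, this quotient is a polynomial. For $k<h_l$, it has degree at most $-2$. So the entry vanishes unless $k=h_l$, in which case it is $1$. The new entry in position $(r+j,k)$ is $(-1)^k\langle D_k,F_j\rangle$. Expanding along the first $r$ rows leaves the columns $k_1,\ldots,k_n$, and the lemma follows.
\end{proof}

To prove Theorem~\ref{minor}, we apply Lemma~\ref{chern} with $F_j(t)=D'_{m_j}(zt)$. For $1\le i\le m_n$, let $b_i$ be the number of $j$ with $m_j<i$. Then
\[
\prod_{j=1}^nF_j(t_j)=\prod_{i=1}^{m_n}\prod_{j>b_i}(\delta_i+zt_j)
=\prod_{i=1}^{m_n}\ \sum_{k=0}^{n-b_i}\delta_i^{\,n-b_i-k}z^k\,c_k(V/S_{r+b_i}).
\]
The sequences $(1,\gamma_i,\gamma_i^2,\ldots)$ and $(\delta_i^{\,n-b_i},\ldots,\delta_i,1,0,0,\ldots)$ are log-concave, also when $\gamma_i$ or $\delta_i$ is zero. We use Lemma~\ref{hodge} for the bundles $V/S_{a_i}$ and $V/S_{r+b_i}$, with $I$ indexing the second family. It shows that the determinant in Theorem~\ref{minor} is log-concave up to an overall sign.

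The coefficients of the determinant are nonnegative, which fixes this sign. Indeed, $[t^m]D_k$ is the generating function of lattice paths from $(0,k)$ to $(m,0)$ in which a step from height $l$ is either $(1,-1)$, with weight $1$, or $(0,-1)$, with weight $\gamma_l$. By the Lindstr\"om--Gessel--Viennot lemma, all minors of the matrix $([t^m]D_k)_{k,m}$ are nonnegative. The same holds for $D'$, and the Cauchy--Binet formula gives the claim. This completes the proof of Theorem~\ref{minor}, and hence that of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{amt}}\label{sec:amt}

By \cite[Section A.2]{FH22}, the generating function in the theorem is
\[
\prod_{i=1}^nX_i^{n-1}\det_{1\le i,j\le n}\left(\sum_{k=j}^{2j}\binom j{k-j}w^{2j-k}\,h_{k-i}(uX_1,vX_1^{-1},\ldots,uX_i,vX_i^{-1})\right),
\]
where $h_k$ now denotes a complete homogeneous symmetric polynomial. Choose $(\gamma_1,\gamma_2,\ldots)=(0,w,0,w,\ldots)$. Then the matrix entry is $\langle D_{2j},F_i\rangle$, with
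\[
D_{2j}=t^j(t+w)^j,\qquad F_i=\prod_{l=1}^i\frac{t}{(1-uX_lt)(1-vX_l^{-1}t)}.
\]
We apply Lemma~\ref{chern} with $k_j=2j$. Since $V$ is trivial, we have $\prod_{m=1}^N(1+y\tau_m)=1$, and so $\prod_{i\ge l}(1-yt_i)^{-1}=c_y(S^*_{r+l-1})$. Therefore
\[
\prod_{i=1}^nF_i(t_i)=\prod_{l=1}^nc_{n-l+1}(V/S_{r+l-1})\;c_{uX_l}(S_{r+l-1}^*)\;c_{v/X_l}(S_{r+l-1}^*),
\]
where the first factor on the right is a top Chern class. All bundles in the resulting integral are globally generated. The Chern classes of each are weighted either by a geometric sequence or by a sequence with a single nonzero term.

Now apply Lemma~\ref{hodge}, with $I$ indexing the factors that contain the remaining variable. The generating function is log-concave up to sign. Its coefficients are nonnegative by definition, and Theorem~\ref{amt} follows.

\end{document}
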